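# Description Logic TBoxes: A Short Proof of the Model-Theoretic Characterizations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lutz, Piro, and Wolter determined which first-order sentences are equivalent to a description logic TBox, for logics ranging from DL-Lite and $\mathcal{EL}$ to $\mathcal{ALCQIO}$. We give a short and uniform proof of their characterization. It rests on one closure property: a sentence holds in an interpretation whenever each element is (bi)similar to an element of some model of the sentence. A single ultraproduct shows that such a sentence only restricts which of finitely many types may occur. The characterization then follows in a few lines for each logic. No saturated models, locality theorems, or unravelings are needed, and the only result that we import is Łoś's theorem.

## 1 Introduction

Description logics (DLs) come in many variants, since applications differ in how much expressive power they need and in what they can afford to pay for it. To compare these variants, it helps to have a description of each that does not refer to its syntax. For concepts, the prototype is van Benthem's theorem, which identifies modal logic with the bisimulation invariant part of first-order logic (FO) [Blackburn et al., 2001]. For TBoxes, such a description was given by Lutz, Piro, and Wolter [2011]. Their main result says that an FO-sentence $\varphi$ is equivalent to an $\mathcal L$-TBox iff it is invariant under the global (bi)similarity relation $\sim^g_{\mathcal L}$ and satisfies the following further conditions.

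| $\mathcal L$ | Further conditions on $\varphi$ | Proved in |
|---|---|---|
| $\mathcal{ALC}$, $\mathcal{ALCI}$, $\mathcal{ALCQ}$, $\mathcal{ALCQI}$ | invariant under disjoint unions | Theorem 9 |
| $\mathcal{ALCIO}$, $\mathcal{ALCQIO}$ | invariant under nominal disjoint unions | Theorem 10 |
| $\mathcal{EL}$, DL-Lite$_{\sf horn}$ | invariant under disjoint unions, preserved under products | Theorem 12 |
| DL-Lite$_{\sf core}$ | as for DL-Lite$_{\sf horn}$, and preserved under unions | Theorem 13 |
| DL-Lite$^d_{\sf core}$ | as for DL-Lite$_{\sf horn}$, and preserved under compatible unions | Theorem 13 |

The original proof first shows that logical equivalence implies (bi)similarity on $\omega$-saturated interpretations. For each family of DLs, it then combines compactness with a dedicated construction of a model and a countermodel of $\varphi$ whose saturated versions realize the same types. Our aim is to prove the whole table without this machinery. The idea is to match the elements of a countermodel *one at a time*, allowing a different model of $\varphi$ for each. This can be done by the same argument for all the logics. Unions and products enter only afterwards, in steps that involve no further model theory.

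The common argument is given in Section 3, and we apply it to expressive and lightweight DLs in Sections 4 and 5. Several ingredients have precedents. Lutz and Wolter [2011] use element-by-element bisimilarity, and approximations of bounded depth, to characterize uniform interpolants of $\mathcal{ALC}$-TBoxes. Passing from ever longer finite back-and-forth systems to an infinite one is the idea behind Lindström's theorem, and de Rijke [1995] uses ultraproducts over $\mathbb N$ to bound modal depth. Our Lemma 5 is a version of this familiar principle with a direct proof. Global definability in basic modal logic was characterized by de Rijke and Sturm [2001], and the DL results are developed at length by Piro [2012]. Otto [2004] obtains global characterizations of modal logics by a different route, through locality and bisimilar covers. The uses of disjoint unions, products, and gluing below are adapted from Lutz et al. [2011]. What we contribute is the reduction of all cases to Theorem 6, and the short treatment of nominals that results.

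All proofs are given in the main text.

## 2 Preliminaries

We have countably infinite sets of concept, role, and individual names. A *role* is a role name $r$ or its inverse $r^-$. An *interpretation* $\mathcal I$ is an FO-structure with non-empty domain $\Delta^{\mathcal I}$ that treats these names as unary predicates, binary predicates, and constants. FO includes equality. An *object* is a pair $(\mathcal I,d)$ with $d\in\Delta^{\mathcal I}$, written $d$ when $\mathcal I$ is clear.

The *expressive* DLs are $\mathcal{ALC}$ and its extensions by any of number restrictions ($\mathcal Q$), inverse roles ($\mathcal I$), and nominals ($\mathcal O$). The *lightweight* DLs are $\mathcal{EL}$ and DL-Lite$_{\sf horn}$. We describe each such DL $\mathcal L$ by its atoms and its steps.

- The *atoms* are $\top$, $\bot$, and the concept names. With $\mathcal O$, the nominals $\{a\}$ are atoms too. In DL-Lite$_{\sf horn}$, so are the concepts $\exists r.\top$ for all roles $r$. The atoms of DL-Lite$_{\sf horn}$ are called *basic concepts*.
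- The *steps* are the pairs $(m,r)$ with $m\geq 1$ and $r$ a role, where $m=1$ unless $\mathcal L$ has $\mathcal Q$, and $r$ is a role name unless $\mathcal L$ has $\mathcal I$. As an exception, DL-Lite$_{\sf horn}$ has no steps.

The *$\mathcal L$-concepts* are built from atoms using $\sqcap$, the constructor $(\geq m\,r\,C)$ for steps $(m,r)$, and, if $\mathcal L$ is expressive, $\neg$. Here $\{a\}$ denotes $\{a^{\mathcal I}\}$, and $(\geq m\,r\,C)$ holds at the elements with at least $m$ $r$-successors in $C^{\mathcal I}$. We write $\exists r.C$ when $m=1$. The remaining constructors of the expressive DLs are abbreviations. Empty conjunctions are $\top$ and empty disjunctions are $\bot$.

An *$\mathcal L$-TBox* is a finite set of concept inclusions (CIs) $C\sqsubseteq D$ between $\mathcal L$-concepts. It is true in $\mathcal I$ if $C^{\mathcal I}\subseteq D^{\mathcal I}$ for all its CIs.

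A relation $S\subseteq\Delta^{\mathcal I}\times\Delta^{\mathcal J}$ is an *$\mathcal L$-simulation* if the following hold for all $(d,e)\in S$.

- **[Atom]** For every atom $A$, if $d\in A^{\mathcal I}$, then $e\in A^{\mathcal J}$.
- **[Step]** For every step $(m,r)$ and all distinct $r$-successors $d^1,\dots,d^m$ of $d$, there are distinct $r$-successors $e^1,\dots,e^m$ of $e$ with $(d^i,e^i)\in S$ for all $i$.

It is an *$\mathcal L$-bisimulation* if $S^{-1}$ is an $\mathcal L$-simulation too. For expressive $\mathcal L$, we write $(\mathcal I,d)\sim_{\mathcal L}(\mathcal J,e)$ if some $\mathcal L$-bisimulation contains $(d,e)$. For lightweight $\mathcal L$, we instead require an $\mathcal L$-simulation from $\mathcal I$ to $\mathcal J$ containing $(d,e)$ and one from $\mathcal J$ to $\mathcal I$ containing $(e,d)$. These are the relations of Lutz et al. [2011]. Since simulations compose, $\sim_{\mathcal L}$ is an equivalence relation.

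We write $\mathcal I\sim^g_{\mathcal L}\mathcal J$ if every element of either interpretation is $\sim_{\mathcal L}$-related to an element of the other. A sentence is *invariant under* $\sim^g_{\mathcal L}$ if any two such interpretations agree on it.

**Lemma 1.** *Objects related by $\sim_{\mathcal L}$ satisfy the same $\mathcal L$-concepts.*

*Proof.* By induction on $C$, we show that $d\in C^{\mathcal I}$ and $(d,e)\in S$ imply $e\in C^{\mathcal J}$. Here $S$ ranges over simulations if $\mathcal L$ is lightweight and over bisimulations if it is expressive. Use [Atom] for atoms, [Step] for $(\geq m\,r\,C)$, and the induction hypothesis for $S^{-1}$ for negation. Conjunction is immediate. ∎

Fix a non-principal ultrafilter $U$ on $\mathbb N$. A property holds for *almost all* $n$ if the set of $n$ that have it is in $U$. Thus $U$ contains all cofinite sets and is closed under finite intersections. The *ultraproduct* $\mathcal I_U$ of interpretations $(\mathcal I_n)_{n\in\mathbb N}$ has as elements the sequences $d=(d_n)_n$ with $d_n\in\Delta^{\mathcal I_n}$, identified when they agree for almost all $n$. We use one fact about it.

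**Łoś's theorem** [Chang and Keisler, 1990, Theorem 4.1.9]. *For every FO-formula $\psi$, we have $\mathcal I_U\models\psi[d^1,\dots,d^k]$ iff $\mathcal I_n\models\psi[d^1_n,\dots,d^k_n]$ for almost all $n$.*

## 3 Characterizing TBoxes, Object by Object

Fix an expressive or lightweight DL $\mathcal L$ and an FO-sentence $\varphi$. A TBox is checked separately at each element of an interpretation. The following notion expresses this semantically.

**Definition 2.** An object is *admissible* if it is $\sim_{\mathcal L}$-related to an element of some model of $\varphi$. The sentence $\varphi$ is *$\mathcal L$-closed* if it is true in every interpretation all of whose elements are admissible.

By Lemma 1, an admissible object cannot violate an $\mathcal L$-CI that follows from $\varphi$. Hence *every sentence equivalent to an $\mathcal L$-TBox is $\mathcal L$-closed*. Also, *every $\mathcal L$-closed sentence is invariant under $\sim^g_{\mathcal L}$*, since $\mathcal I\sim^g_{\mathcal L}\mathcal J$ and $\mathcal J\models\varphi$ make all elements of $\mathcal I$ admissible.

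**Example 3.** Consider $\varphi=A(a)\vee A(b)$, as in Lutz et al. [2011]. Let $\mathcal I$ consist of two isolated elements $a^{\mathcal I}$ and $b^{\mathcal I}$, neither in $A$. Each is admissible, because putting the other one into $A$ gives a model of $\varphi$. Since $\mathcal I\not\models\varphi$, the sentence is not $\mathcal{ALCQIO}$-closed.

We show that a closed sentence depends on only finitely many concepts. Let $\Sigma_0\subseteq\Sigma_1\subseteq\cdots$ be finite sets of names that together contain all names, with those of $\varphi$ in $\Sigma_0$. By recursion on $n$, define a finite set $\Gamma_n$ of $\mathcal L$-concepts and an $\mathcal L$-concept $C_{n,t}$ for each $t\subseteq\Gamma_n$.

- $\Gamma_n$ consists of the atoms over $\Sigma_n$, including $\top$ and $\bot$, and, if $n>0$, of all $(\geq m\,r\,C_{n-1,t})$ where $(m,r)$ is a step, $m\leq n$, $r$ is over $\Sigma_n$, and $t\subseteq\Gamma_{n-1}$.
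- $C_{n,t}$ is the conjunction of the members of $t$ and, if $\mathcal L$ is expressive, of the negations of the members of $\Gamma_n\setminus t$.

The *$n$-type* $t_n(d)$ of an object $d$ is the set of concepts in $\Gamma_n$ that it satisfies. Write $d\preceq_n e$ if $e$ satisfies $C_{n,t_n(d)}$. This means $t_n(d)\subseteq t_n(e)$ for lightweight $\mathcal L$, and $t_n(d)=t_n(e)$ for expressive $\mathcal L$. The sets $\Gamma_n$ are designed so that [Step] holds at the cost of one level.

**Lemma 4.** *Let $d\preceq_n e$, and let $(m,r)$ be a step with $m\leq n$ and $r$ over $\Sigma_n$. For all distinct $r$-successors $d^1,\dots,d^m$ of $d$, there are distinct $r$-successors $e^1,\dots,e^m$ of $e$ with $d^i\preceq_{n-1}e^i$ for all $i$.*

*Proof.* Group the $d^i$ by their $(n-1)$-types. If the group of type $t$ has $k$ members, then $d$ satisfies $(\geq k\,r\,C_{n-1,t})\in\Gamma_n$, and hence so does $e$. Match this group with $k$ distinct $r$-successors of $e$ that satisfy $C_{n-1,t}$. There can be several groups only if $m>1$. In that case $\mathcal L$ is expressive, so the concepts $C_{n-1,t}$ are pairwise disjoint and no successor is used twice. ∎

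In an ultraproduct, the loss of finitely many levels does not matter.

**Lemma 5.** *If $(\mathcal I_n,d_n)$ and $(\mathcal J_n,e_n)$ have the same $n$-type for every $n$, then $(\mathcal I_U,d)\sim_{\mathcal L}(\mathcal J_U,e)$.*

*Proof.* Let $S$ consist of the pairs $(x,y)\in\Delta^{\mathcal I_U}\times\Delta^{\mathcal J_U}$ for which there is a $j\in\mathbb N$ such that
$$x_n\preceq_{n-j}y_n\quad\text{for almost all }n.$$
Taking $j=0$ gives $(d,e)\in S$. To see that $S$ is a simulation, let $(x,y)\in S$ be witnessed by $j$.

[Atom]. An atom $A$ is in $\Gamma_{n-j}$ for all large $n$. If $x$ satisfies $A$, then by Łoś's theorem so do almost all $x_n$, hence almost all $y_n$, hence $y$.

[Step]. Let $(m,r)$ be a step and $x^1,\dots,x^m$ distinct $r$-successors of $x$. For almost all $n$, the elements $x^1_n,\dots,x^m_n$ are distinct $r$-successors of $x_n$, and Lemma 4 applies to $x_n\preceq_{n-j}y_n$. It yields distinct $r$-successors $y^1_n,\dots,y^m_n$ of $y_n$ with $x^i_n\preceq_{n-j-1}y^i_n$. For the other $n$, choose the $y^i_n$ arbitrarily. By Łoś's theorem, $y^1,\dots,y^m$ are distinct $r$-successors of $y$, and $j+1$ witnesses $(x^i,y^i)\in S$.

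Exchanging the two sides gives a simulation that contains $(e,d)$. For expressive $\mathcal L$ this simulation is $S^{-1}$, because each $\preceq_n$ is symmetric. ∎

Let $W_n$ be the finite set of $n$-types that are realized in models of $\varphi$.

**Theorem 6.** *If $\varphi$ is $\mathcal L$-closed, then there is an $n$ such that, for all interpretations $\mathcal I$, the following conditions are equivalent:*

1. *$\mathcal I\models\varphi$;*
2. *every $n$-type realized in $\mathcal I$ belongs to $W_n$.*

*Proof.* For every $n$, $1\Rightarrow2$ holds by definition. Suppose that $2\Rightarrow1$ fails for every $n$. Choose $\mathcal I_n\not\models\varphi$ that realizes only $n$-types from $W_n$. Then $\mathcal I_U\not\models\varphi$.

Take any element $d$ of $\mathcal I_U$. For each $n$, some element $e_n$ of some model $\mathcal J_n$ of $\varphi$ has the same $n$-type as $d_n$. Then $\mathcal J_U\models\varphi$, and $(\mathcal I_U,d)\sim_{\mathcal L}(\mathcal J_U,e)$ by Lemma 5. Thus every element of $\mathcal I_U$ is admissible, and closedness gives $\mathcal I_U\models\varphi$, a contradiction. ∎

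The models $\mathcal J_n$ may depend on $d$ and are never joined into one interpretation for different $d$. This is why nominals need no special care here.

## 4 Characterizing TBoxes in Expressive DLs

For expressive $\mathcal L$, Condition 2 of Theorem 6 is expressed by the single CI $\top\sqsubseteq\bigsqcup_{t\in W_n}C_{n,t}$. Together with the remark after Definition 2, this gives the following.

**Corollary 7.** *For expressive $\mathcal L$, an FO-sentence is equivalent to an $\mathcal L$-TBox iff it is $\mathcal L$-closed.*

It remains to compare closedness with the conditions in the table. We begin with DLs without nominals.

The *union* of a family of interpretations is formed by taking the union of their domains and, for each concept and role name, of its extensions. Families are always non-empty. A union is *disjoint* if the domains are pairwise disjoint, which we arrange by taking copies when needed. A sentence is *invariant under disjoint unions* if it is true in a disjoint union exactly when it is true in all members of the family. In the absence of nominals, individual names may be interpreted arbitrarily in unions and products, since a sentence invariant under $\sim^g_{\mathcal L}$ does not depend on them.

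**Lemma 8.** *Let $\mathcal L$ be an expressive or lightweight DL without nominals. Then $\varphi$ is $\mathcal L$-closed iff it is invariant under $\sim^g_{\mathcal L}$ and disjoint unions.*

*Proof.* If $\mathcal J$ is the disjoint union of $(\mathcal I_i)_i$, then the identity on $\Delta^{\mathcal I_i}$ is a bisimulation between $\mathcal I_i$ and $\mathcal J$.

Let $\varphi$ be closed, and thus invariant under $\sim^g_{\mathcal L}$. If all $\mathcal I_i$ are models of $\varphi$, then all elements of $\mathcal J$ are admissible, so $\mathcal J\models\varphi$. If $\mathcal J\models\varphi$, then all elements of each $\mathcal I_i$ are admissible, so $\mathcal I_i\models\varphi$.

Conversely, assume both invariances and let all elements of $\mathcal I$ be admissible. Choose a witnessing model of $\varphi$ for each element, and let $\mathcal J$ be the disjoint union of these models. Then $\mathcal J\models\varphi$. The disjoint union of $\mathcal I$ and $\mathcal J$ is $\sim^g_{\mathcal L}$-related to $\mathcal J$, so it satisfies $\varphi$. Hence so does $\mathcal I$. ∎

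Corollary 7 and Lemma 8 give the first row of the table.

**Theorem 9.** *For $\mathcal L\in\{\mathcal{ALC},\mathcal{ALCI},\mathcal{ALCQ},\mathcal{ALCQI}\}$, the following conditions are equivalent:*

1. *$\varphi$ is equivalent to an $\mathcal L$-TBox;*
2. *$\varphi$ is invariant under $\sim^g_{\mathcal L}$ and disjoint unions.*

We turn to nominals. A *component* of $\mathcal I$ is a subset of $\Delta^{\mathcal I}$ that is closed under $r$-successors for all roles $r$, inverses included. The minimal non-empty components are the *connected* ones, and they partition $\Delta^{\mathcal I}$.

Let $(\mathcal I_i,K_i)_i$ be a family in which $K_i$ is a component of $\mathcal I_i$ and, for each individual name $a$, exactly one $i$ satisfies $a^{\mathcal I_i}\in K_i$. Its *nominal disjoint union* $\mathcal J$ is the disjoint union of the restrictions of the $\mathcal I_i$ to the $K_i$, with $a$ interpreted as that element $a^{\mathcal I_i}$. The sentence $\varphi$ is *invariant under nominal disjoint unions* if, for all such families:

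- (a) if $\mathcal I_i\models\varphi$ for all $i$, then $\mathcal J\models\varphi$;
- (b) if $\mathcal J\models\varphi$ and $K_i=\Delta^{\mathcal I_i}$, then $\mathcal I_i\models\varphi$.

**Theorem 10.** *For $\mathcal L\in\{\mathcal{ALCIO},\mathcal{ALCQIO}\}$, the following conditions are equivalent:*

1. *$\varphi$ is equivalent to an $\mathcal L$-TBox;*
2. *$\varphi$ is invariant under $\sim^g_{\mathcal L}$ and nominal disjoint unions.*

*Proof.* In a nominal disjoint union $\mathcal J$, an element of $K_i$ has the same successors and satisfies the same atoms as in $\mathcal I_i$. So the identity on $K_i$ is a bisimulation between $\mathcal I_i$ and $\mathcal J$.

$1\Rightarrow2$. The sentence $\varphi$ is closed, and thus invariant under $\sim^g_{\mathcal L}$. The hypothesis of (a) makes all elements of $\mathcal J$ admissible, and that of (b) makes all elements of $\mathcal I_i$ admissible. Closedness gives the conclusions.

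$2\Rightarrow1$. By Corollary 7, it suffices to show that $\varphi$ is closed. Let all elements of $\mathcal I$ be admissible. For each connected component $K$ of $\mathcal I$, choose $d\in K$, a model $\mathcal J_K$ of $\varphi$, and a bisimulation $S$ between $\mathcal I$ and $\mathcal J_K$ that contains a pair $(d,e)$. Let $K'$ be the connected component of $e$.

Since $(1,r)$ is a step for every role $r$, following paths from $d$ and from $e$ shows that $S$ relates every element of $K$ to one of $K'$ and vice versa. Since nominals are atoms, it follows that $a^{\mathcal I}\in K$ iff $a^{\mathcal J_K}\in K'$, for all $a$. The family $(\mathcal J_K,K')_K$ therefore has a nominal disjoint union $\mathcal J$, and $\mathcal I\sim^g_{\mathcal L}\mathcal J$. By (a), $\mathcal J\models\varphi$. Hence $\mathcal I\models\varphi$. ∎

Lemma 5 also yields the companion result of Lutz et al. [2011] on *Boolean $\mathcal L$-TBoxes*, which are Boolean combinations of $\mathcal L$-CIs.

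**Theorem 11.** *For expressive $\mathcal L$, the following conditions are equivalent:*

1. *$\varphi$ is equivalent to a Boolean $\mathcal L$-TBox;*
2. *$\varphi$ is invariant under $\sim^g_{\mathcal L}$.*

*Proof.* Lemma 1 gives $1\Rightarrow2$. Assume 2. If for every $n$ some $\mathcal I_n\models\varphi$ and $\mathcal J_n\not\models\varphi$ realized the same $n$-types, then Lemma 5 would give $\mathcal I_U\sim^g_{\mathcal L}\mathcal J_U$, although $\mathcal I_U\models\varphi$ and $\mathcal J_U\not\models\varphi$. So for some $n$, the set of realized $n$-types determines the truth value of $\varphi$. Thus $\varphi$ is equivalent to a Boolean combination of the finitely many CIs $C_{n,t}\sqsubseteq\bot$. ∎

## 5 Characterizing TBoxes in Lightweight DLs

Lemma 8 and Theorem 6 apply to lightweight DLs as they stand. What remains is to define the finite set $W_n$ by CIs of the permitted shape. This is propositional: families of sets closed under intersection are defined by Horn clauses [McKinsey, 1943], and those also closed under union by implications with a single premise [Birkhoff, 1937]. We include both arguments.

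The *product* of $(\mathcal I_i)_i$ has domain $\prod_i\Delta^{\mathcal I_i}$, and a concept or role name holds in it iff it holds in every coordinate. A sentence is *preserved* under an operation if applying the operation to models always gives a model. For lightweight $\mathcal L$ and every $\mathcal L$-concept $C$,
$$(d_i)_i\text{ satisfies }C\text{ in the product}\iff d_i\in C^{\mathcal I_i}\text{ for all }i.\tag{1}$$
This follows by induction on $C$, projecting or collecting the witnesses of existential restrictions. If $\varphi$ is preserved under products, then (1) shows that $W_n$ is closed under intersections of non-empty families.

**Theorem 12.** *For $\mathcal L\in\{\mathcal{EL},\text{DL-Lite}_{\sf horn}\}$, the following conditions are equivalent:*

1. *$\varphi$ is equivalent to an $\mathcal L$-TBox;*
2. *$\varphi$ is invariant under $\sim^g_{\mathcal L}$ and disjoint unions, and preserved under products.*

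*Proof.* $1\Rightarrow2$. TBoxes are closed, so Lemma 8 gives the invariances. By (1), CIs are preserved under products.

$2\Rightarrow1$. By Lemma 8, $\varphi$ is closed. Take $n$ from Theorem 6, and let $\mathcal T$ consist of those CIs $C_{n,s}\sqsubseteq D$ with $s\subseteq\Gamma_n$ and $D\in\Gamma_n$ that follow from $\varphi$. Then $\varphi$ implies $\mathcal T$. For the converse, it suffices to show that every $n$-type $t$ realized in a model $\mathcal I$ of $\mathcal T$ is in $W_n$.

For each $D\in\Gamma_n\setminus t$, the CI $C_{n,t}\sqsubseteq D$ fails in $\mathcal I$. It is thus not in $\mathcal T$, and so it fails in a model of $\varphi$. This gives $w_D\in W_n$ with $t\subseteq w_D$ and $D\notin w_D$. There is at least one such $D$, namely $\bot$. Hence $t=\bigcap_D w_D\in W_n$. ∎

A *DL-Lite$_{\sf core}$-TBox* contains only CIs $B\sqsubseteq B'$ between basic concepts. A *DL-Lite$^d_{\sf core}$-TBox* may also contain CIs $B\sqcap B'\sqsubseteq\bot$. A family $(\mathcal I_i)_i$, and its union, is *compatible* if for all basic concepts $B,B'$ and all $i,j$ with $B^{\mathcal I_i}\cap B'^{\mathcal I_j}\neq\emptyset$, there is an $\ell$ with $(B\sqcap B')^{\mathcal I_\ell}\neq\emptyset$. Directly from the definitions, every union $\mathcal J$ and basic concept $B$ satisfy
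$$B^{\mathcal J}=\bigcup_i B^{\mathcal I_i}.\tag{2}$$

**Theorem 13.** *The following conditions are equivalent:*

1. *$\varphi$ is equivalent to a DL-Lite$_{\sf core}$-TBox (respectively, a DL-Lite$^d_{\sf core}$-TBox);*
2. *$\varphi$ satisfies Condition 2 of Theorem 12 for DL-Lite$_{\sf horn}$ and is preserved under unions (respectively, compatible unions).*

*Proof.* $1\Rightarrow2$. Both kinds of TBox are DL-Lite$_{\sf horn}$-TBoxes, so Theorem 12 applies. By (2), unions preserve $B\sqsubseteq B'$, and compatible unions preserve $B\sqcap B'\sqsubseteq\bot$.

$2\Rightarrow1$. Take $n$ from Lemma 8 and Theorem 6 for DL-Lite$_{\sf horn}$. Here $\Gamma_n$ is the set of basic concepts over $\Sigma_n$. Let $\mathcal T$ consist of the CIs of the dialect over $\Sigma_n$ that follow from $\varphi$. Again it suffices to show that every $n$-type $t$ realized in a model $\mathcal I$ of $\mathcal T$ is in $W_n$. Note that $\top\in t$ and $\bot\notin t$.

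For $B\in t$ and $D\in\Gamma_n\setminus t$, the CI $B\sqsubseteq D$ fails in $\mathcal I$, and hence in a model of $\varphi$. So some member of $W_n$ contains $B$ but not $D$. Intersecting over all $D$ gives $w_B\in W_n$ with $B\in w_B\subseteq t$.

For each $B\in t$, choose a model $\mathcal I_B$ of $\varphi$ that realizes $w_B$. Make all concept and role names outside $\Sigma_n$ empty, which affects neither $\varphi$ nor $n$-types. Rename elements so that every $\mathcal I_B$ realizes $w_B$ at the same element $d$ and the domains are otherwise disjoint. By (2), the $n$-type of $d$ in the union is $\bigcup_{B\in t}w_B=t$. For DL-Lite$_{\sf core}$, the union is a model of $\varphi$, so $t\in W_n$.

For DL-Lite$^d_{\sf core}$, we first enlarge the family. For all $B,B'\in t$, the CI $B\sqcap B'\sqsubseteq\bot$ fails in $\mathcal I$, and hence in a model of $\varphi$. Add a fresh disjoint copy of such a model. The enlarged family is compatible. Indeed, for $i=j$ take $\ell=i$. For $i\neq j$, the only shared element is $d$, and every basic concept true of $d$ in a member of the family lies in $t$, so one of the added models serves as $\mathcal I_\ell$. The union is therefore a model of $\varphi$ in which $d$ still has $n$-type $t$. ∎

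## 6 Discussion

The characterization of TBoxes splits into one limit argument, Theorem 6, and elementary observations about components and finite sets of types. Ultraproducts over $\mathbb N$ happen to be saturated, but we never need this: Lemma 5 writes down the required simulation directly. The proof also gives slightly more than the table. Corollary 7 covers $\mathcal{ALCO}$ and $\mathcal{ALCQO}$, for which the nominal case of Lutz et al. [2011] is not stated, and the proof of Theorem 10 shows that Condition (b) can be dropped.

Like the original proof, ours gives no explicit bound on $n$ and does not apply when only finite interpretations are allowed. For the modal logics that they cover, the methods of Otto [2004] do handle the finite case. See also van Benthem et al. [2026] on invariance under disjoint unions in the finite. We have not revisited the complexity results on TBox rewritability that Lutz et al. [2011] derive from the characterization.
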